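\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OP}{\mathcal{O}_{\mathbf{P}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exact rates for heavy-tailed least squares]{Exact rates for least squares with heavy-tailed errors: envelopes and Gaussian widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
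Han and Wellner used localized envelopes to bound the convergence rate of the least squares estimator (LSE) over a VC-type model when the errors have roughly two moments. We determine the worst-case rate for errors with $p$ moments. It is governed by the sum of the local Gaussian width and one norm of the envelope. This norm is the $L_p$ norm if the errors may depend on the covariates, and the weak $L_p$ norm if they are independent of them. Under a scaling condition, the upper and lower bounds agree up to constants for each individual model. For VC-subgraph models every $p>1$ is covered.

For convex models, an envelope condition on differences can replace the entropy condition altogether. It follows that the LSE over a H\"older ball of smoothness greater than $d/2$ is minimax rate optimal as soon as the conditional variance is bounded. Under the same moment condition, the univariate convex LSE has squared loss of order at most $n^{-4/5}$, and the isotonic and convex LSEs satisfy oracle inequalities with remainder $(m/n)\log(en/m)$, also in misspecified additive models.
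\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $(X_i,\xi_i)$, $1\le i\le n$, be i.i.d., with $X_i\sim P$ and $\E(\xi_i|X_i)=0$, and let
\[
Y_i=f_0(X_i)+\xi_i .
\]
Given a model $\F$ containing $f_0$, a least squares estimator $\hat f_n$ is any minimizer of $\sum_i(Y_i-f(X_i))^2$ over $\F$. We study its $L_2(P)$ loss when the errors have only a few moments.

Entropy alone does not determine this loss. Under an entropy bound of order $\eps^{-\alpha}$, some models need $1+2/\alpha$ moments to reach the Gaussian rate \cite{HW19}, while isotonic regression needs only two \cite{Zhang}. Han and Wellner \cite{HW18} traced the difference to the envelope $F_\delta$ of the local class
\[
\F_0(\delta)=\{f\in\F_0:Pf^2\le\delta^2\},\qquad \F_0=\F-f_0 .
\]

\begin{thmA}[Theorem 1 of \cite{HW18}]
Let $\F_0$ be VC-subgraph, or more generally of uniform VC-type, with $\|F_\delta\|_2\lesssim\delta^\gamma$ for some $\gamma\in[0,1]$. Let the errors be independent of the covariates, with $\int_0^\infty\Prob(|\xi_1|>t)^{1/2}dt<\infty$. If $\|\hat f_n-f_0\|_\infty=\OP(1)$, then
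\[
\|\hat f_n-f_0\|_2=\OP\big(n^{-\frac1{2(2-\gamma)}}\big).
\]
\end{thmA}

For each $\gamma>0$, Han and Wellner also built one class on which errors with $2-\eps$ moments force this rate, up to a factor $n^{-O(\eps)}$. Kuchibhotla and Patra \cite{KP} later proved the rate of Theorem A for bounded classes under a bounded conditional variance. They also gave upper bounds for higher moments under bracketing and sup-norm entropy conditions. Ding, Li and Xue \cite{DLX} extended the sup-norm bounds to infinite variance and to non-Donsker classes. These results leave two questions open.

\begin{question}\label{q1}
For a given VC-type model and a given number of moments, what is the worst-case rate of the LSE?
\end{question}

\begin{question}\label{q2}
Can envelopes give the Gaussian rate under a second moment for large models, such as H\"older balls or convex functions?
\end{question}

Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) answers Question \ref{q1}. For $p\ge2$ moments, and under a scaling condition, the rate is the solution of
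\begin{equation}\label{eq:intro}
\delta^2\asymp n^{-1/2}\,w(\F_0(\delta))+n^{-1+1/p}\,\|F_\delta\|_* .
\end{equation}
Here $w$ is the Gaussian width. The norm $\|\cdot\|_*$ is that of $L_p$ if the errors may depend on the covariates, and that of weak $L_p$ if they may not. For $1<p<2$ the first term is dropped. The lower bound applies to the model at hand, and it loses nothing in the exponent, in logarithms or in the moment order.

For a bounded VC-subgraph class with the envelopes of Theorem A, and $p\ge 2$, this gives the unimprovable rate
\[
n^{-\frac{p-1}{2(p-\gamma)}} .
\]
Formula \eqref{eq:intro} can be sharper than the earlier bounds even for independent errors and $p=2$; see Example \ref{ex:step}.

We give two positive answers to Question \ref{q2}. Theorem \ref{thm:convex} concerns a convex model whose differences have envelopes of size $\delta^\gamma$ with $\gamma>1/2$. It gives the rate $n^{-\gamma/2}$ with no entropy assumption. For Lipschitz regression on $[0,1]$, two moments therefore suffice for the rate $n^{-1/3}$, where \cite{KP,DLX} require $7/3$. Theorem \ref{thm:shape} concerns isotonic and convex regression. It reduces the remainder $(m/n)\log^2n$ in Theorems 3 and 4 of \cite{HW18} to $(m/n)\log(en/m)$, and it gives the minimax rates without logarithmic factors. Risk bounds of this kind without Gaussian tails were asked for in \cite{GS18}.

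\subsection{Notation}
We write $\|\cdot\|_s$ for the $L_s$ norm under the relevant probability measure, and $\|G\|_{p,\infty}=\sup_{t>0}tP(|G|>t)^{1/p}$. The set of functions bounded by $B$ is $L_\infty(B)$, and $\Prob_n$ is the empirical measure. The covering number $\mathcal N$ counts closed balls with arbitrary centers. The variables $\eps_i$ and $g_i$ are i.i.d. Rademacher and standard normal, independent of everything else. If $W$ is the isonormal process on $L_2(P)$, then $w(\G)=\E\sup_{f\in\G}|W(f)|$.

All classes are assumed pointwise measurable, so suprema may be taken over countable subclasses. LSEs are assumed to exist. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line and never depend on $n$.

\subsection{Organization}
Section \ref{sec:rates} contains the general theorems and examples, and Section \ref{sec:shape} treats shape constraints. The theorems are proved in Section \ref{sec:proofs}, using auxiliary results established in Section \ref{sec:tech}.

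\section{Convergence rate of the LSE: an exact characterization}\label{sec:rates}

\subsection{Upper and lower bounds}
Fix $p>1$. Let $\Xi_p^{\rm dep}$ be the set of conditional error laws with $\E(\xi|X)=0$ and $\E(|\xi|^p|X)\le1$. Let $\Xi_p^{\rm ind}$ be the subset for which $\xi$ is independent of $X$. Any other moment bound reduces to $1$ by rescaling. Throughout,
\[
(\Xi,\|\cdot\|_*)\quad\text{denotes either}\quad(\Xi_p^{\rm dep},\|\cdot\|_p)\quad\text{or}\quad(\Xi_p^{\rm ind},\|\cdot\|_{p,\infty}).
\]
An error law is called symmetric if it is symmetric given $X$.

\begin{definition}
Let $A\ge1$ and $\alpha\in(0,2)$. A class $\G\ni0$ with finite envelope $G$ has \emph{type $(A,\alpha)$} if
\[
\log\mathcal N\big(\eps\|G\|_{L_2(Q)},\G,L_2(Q)\big)\le A\eps^{-\alpha}
\]
for all $\eps>0$ and all finitely supported $Q$.
\end{definition}

The type is inherited by subclasses containing $0$. By a change of $Q$, it is also preserved when $\G$ and $G$ are multiplied by a fixed function and its absolute value, even if that function involves further variables. We assume:
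\begin{enumerate}
\item[(V)] There are $A,\alpha$ with $p<1+2/\alpha$ such that every $\F_0(\delta)$, with envelope $F_\delta$, has type $(A,\alpha)$.
\end{enumerate}
VC-subgraph classes satisfy (V) for every $p$, by Theorem 2.6.7 of \cite{vdVW}. The uniform VC-type classes of \cite{HW18} satisfy it for all $p\le2$ and for some $p>2$. Define
\[
\Phi_n(\delta)=n^{-1+1/p}\|F_\delta\|_*+\one_{\{p\ge2\}}\,n^{-1/2}w(\F_0(\delta)).
\]

\begin{theorem}\label{thm:upper}
Assume {\rm(V)}. Suppose that for some $L\ge1$ and $b\in(0,2)$,
\begin{equation}\label{eq:U}
\Phi_n(t\delta_n)\le Lt^b\delta_n^2\qquad\text{for all }t\ge1 .
\end{equation}
Then for every law in $\Xi$, every $s\in[1,p)$ and all $B,t\ge1$,
\begin{equation}\label{eq:tail}
\Prob\big(\|\hat f_n-f_0\|_2>t\delta_n,\ \|\hat f_n-f_0\|_\infty\le B\big)\le Ct^{-s(2-b)},
\end{equation}
where $C$ depends only on $A,\alpha,p,s,L,b,B$.
\end{theorem}

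\begin{theorem}\label{thm:lower}
Assume {\rm(V)} with $F_\delta=\sup_{f\in\F_0(\delta)}|f|$, and let $\F_0\subset L_\infty(1)$. Suppose that $n\delta_n^2\to\infty$ and that, for some $L\geq 1$ and $0<a\le b<2$ and all large $n$,
\begin{equation}\label{eq:L}
L^{-1}t^b\delta_n^2\le\Phi_n(t\delta_n)\le Lt^a\delta_n^2\qquad\text{for all }0<t\le1 .
\end{equation}
\begin{enumerate}
\item There are $c,\mathfrak p>0$ such that, for each large $n$ and some symmetric law in $\Xi$, with probability at least $\mathfrak p$ every LSE satisfies $\|\hat f_n-f_0\|_2>c\delta_n$.
\item If $\delta_n'=o(\delta_n)$, there is a single law in $\Xi$ under which no sequence of LSEs satisfies $\|\hat f_n-f_0\|_2=\OP(\delta_n')$.
\end{enumerate}
\end{theorem}

Conditions \eqref{eq:U} and \eqref{eq:L} say that $\Phi_n(\delta_n)\asymp\delta_n^2$ and that $\Phi_n$ scales between two powers. They are easy to check for polynomial envelopes.

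\begin{corollary}\label{cor}
Let $\F_0\subset L_\infty(1)$ be VC-subgraph and $F_\delta=\sup_{f\in\F_0(\delta)}|f|$.
\begin{enumerate}
\item If $\|F_\delta\|_2\lesssim\delta^\gamma$ with $\gamma\in[0,1]$, and $p\ge2$, then
\[
\sup_{\Xi_p^{\rm dep}}\E\|\hat f_n-f_0\|_2\lesssim n^{-\frac{p-1}{2(p-\gamma)}}.
\]
\item Suppose $\|F_\delta\|_*\asymp\delta^\beta$ on $(0,1]$, with $\beta\in(0,1]$. If $\beta p<2$, then
\[
\sup_{\Xi}\E\|\hat f_n-f_0\|_2\asymp n^{-\frac{p-1}{p(2-\beta)}}.
\]
If $\beta p\ge2$, the left side is $O(\sqrt{\log n/n})$.
\end{enumerate}
\end{corollary}

So for every class in (2), the LSE keeps a nearly parametric rate over $\Xi$ if and only if $\beta p\ge2$.

\begin{remark}
\begin{enumerate}
\item Under (V), Dudley's bound gives $w(\F_0(\delta))\lesssim\|F_\delta\|_2$. Hence the case $p=2$ of Theorem \ref{thm:upper} contains Theorem A and the heteroscedastic version of its rate in \cite{KP}.
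\item The condition $\beta p\ge2$ appears in \cite{KP} as a sufficient condition under bracketing entropy, and the exponent in Corollary \ref{cor}(2) appears in their upper bounds. What is new is the exact rate for each class.
\item Theorem \ref{thm:lower} does not cover envelopes that do not shrink, or rates with $n\delta_n^2$ bounded.
\end{enumerate}
\end{remark}

Both theorems rest on a two-sided multiplier inequality, Proposition \ref{prop:mult}. The local maximal inequalities of \cite{GK,vdVW11,CCK} use an entropy integral in place of the Gaussian width, and they multiply the envelope term by an entropy factor. We avoid both losses by discretizing the class at a different resolution on each level set of the envelope. The outcome has the form of the vector-valued Rosenthal inequality discussed in Chapter 10 of \cite{LT}.

\subsection{Convex models: no entropy condition}
In the next result one may take $K=\F-\F$ when $\F$ is convex.

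\begin{theorem}\label{thm:convex}
Let $\F_0\subset K\subset L_\infty(1)$, where $K$ is convex and $K=-K$. Suppose that for some $\gamma\in(1/2,1)$ and all $\delta\in(0,1]$, the class $\{f\in K:\|f\|_2\le\delta\}$ has an envelope of $L_2(P)$ norm at most $L\delta^\gamma$. Then
\[
\sup_{\Xi_2^{\rm dep}}\E\|\hat f_n-f_0\|_2^2\le C_{L,\gamma}\,n^{-\gamma}.
\]
\end{theorem}

By Example \ref{ex:holder}, no estimator has a better rate under these hypotheses. The proof shows that the envelope bound forces the Kolmogorov widths of $K$ to decay. For balls of reproducing kernel Hilbert spaces, an implication of this kind is in \cite{SHS}. Our determinant argument is adapted from the theory of Weyl numbers \cite{Pietsch} and of greedy bases \cite{DPW}. We make no claim for $\gamma\le1/2$.

\subsection{Examples}
In all four examples $P$ is uniform, and in the first three $f_0=0$.

\begin{example}[One step of unknown height]\label{ex:step}
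Let $\F=\{c\one_{[0,a]}:a,c\in[0,1]\}$ and $p=2$. Then $F_\delta(x)=1\wedge\delta x^{-1/2}$, and for $\delta\le1$,
\[
\|F_\delta\|_{2,\infty}=\delta,\qquad\|F_\delta\|_2\asymp\delta\sqrt{\log(e/\delta)},\qquad w(\F_0(\delta))\asymp\delta\sqrt{\log\log(16/\delta)}.
\]
For the width, note that $a\le\delta^2$ contributes order $\delta$. For $a\in[\delta^2,1]$, the process $W(\one_{[0,a]})/\sqrt a$ is stationary Ornstein--Uhlenbeck in the time $\log a$. Theorems \ref{thm:upper} and \ref{thm:lower}, with exponents $1/2$ and $1$ in \eqref{eq:L}, give
\[
\sup_{\Xi_2^{\rm ind}}\E\|\hat f_n\|_2\asymp\sqrt{\frac{\log\log n}{n}},\qquad
\sup_{\Xi_2^{\rm dep}}\E\|\hat f_n\|_2\asymp\sqrt{\frac{\log n}{n}} .
\]
The iterated logarithm is familiar from \cite{GHZ}. A bound through $\|F_\delta\|_2$ cannot detect it. The second formula shows that dependence between errors and covariates changes the rate.
\end{example}

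\begin{example}[The class of Han and Wellner]
For $\gamma\in(0,1)$, the VC-subgraph class in Section 5.1.1 of \cite{HW18} has as $F_\delta$ the indicator of a set of measure $\asymp\delta^{2\gamma}$. For $p\ge2$, Corollary \ref{cor}(2) applies with $\beta=2\gamma/p$. So the rate in Corollary \ref{cor}(1) is attained with independent errors. At $p=2$ this removes $\eps$ from both the exponent and the moment condition in Theorem 2 of \cite{HW18}.
\end{example}

\begin{example}[Free-knot splines]
Let $\F$ consist of the $1$-Lipschitz, piecewise linear maps $[0,1]\to[-1,1]$ with at most $k$ pieces, where $k\ge4$ is fixed. If $|f(x)|=h$ at some point, then $\|f\|_2^2\gtrsim h^3$, and a tent centered at $x$ attains this order. Hence $F_\delta\asymp\delta^{2/3}$ uniformly. The worst-case rate is exactly $n^{-3(p-1)/(4p)}$ for $1<p<3$, and it is nearly parametric for $p\ge3$.
\end{example}

\begin{example}[H\"older balls]\label{ex:holder}
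Let $\F$ be a ball in $C^\nu([0,1]^d)$ with $\nu>d/2$. On $K=\F-\F$ the interpolation inequality $\|f\|_\infty\lesssim\|f\|_2^{2\nu/(2\nu+d)}$ holds (see Section 2.3 of \cite{KP}). After rescaling, Theorem \ref{thm:convex} gives the minimax rate $n^{-\nu/(2\nu+d)}$ \cite{Stone} under a bounded conditional variance. With $\alpha=d/\nu$, the bounds of \cite{KP,DLX} reach this rate only for $p\ge2+\alpha(2-\alpha)/(2+\alpha^2)$.
\end{example}

\section{Shape-restricted regression problems}\label{sec:shape}

\subsection{Univariate and additive models}
Let $\F$ be the class of non-decreasing functions ($r=1$) or of convex functions ($r=2$) on $[0,1]$. Let $(X_i,Z_i,Y_i)$ be i.i.d., with $X$ uniform on $[0,1]$, $Z$ independent of $X$, and $\E(Y^2|X)\le B^2$. Let $\mathcal H\subset L_\infty(B)$ be a class of functions with $\E h(Z)=0$ and
\[
\int_0^{B}\sup_Q\sqrt{\log\mathcal N(u,\mathcal H,L_2(Q))}\,du<\infty ,
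\]
where $Q$ ranges over finitely supported probability measures. Let $(\hat f_n,\hat h_n)$ minimize $\sum_i(Y_i-f(X_i)-h(Z_i))^2$ over $\F\times\mathcal H$. Univariate regression is the case $\mathcal H=\{0\}$.

As in \cite{HW18}, we take the canonical version of $\hat f_n$. It is piecewise constant ($r=1$) or piecewise linear ($r=2$), with breaks only at design points, and its outermost fitted pieces are continued to $0$ and $1$.

Put $f_0(x)=\E(Y|X=x)$; we do not assume $f_0\in\F$. Let $f_0^*$ be the $L_2$ projection of $f_0$ on the functions that are non-decreasing, respectively convex, on $(0,1)$. It is bounded by Lemma \ref{lem:bdd} below, and we extend it to the endpoints by continuity. Let $\mathcal P_m$ be the set of piecewise polynomials of degree less than $r$ with at most $m$ pieces. These need not belong to $\F$.

\begin{theorem}\label{thm:shape}
For every $\eta\in(0,1)$ there is a constant $C$, depending only on $\eta,B,\|f_0^*\|_\infty$ and $\mathcal H$, such that for $n\ge n_0(\eta)$, with probability at least $1-\eta$,
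\[
\|\hat f_n-f_0^*\|_2^2\le C\min\Big\{n^{-\frac{2r}{2r+1}},\ \inf_{1\le m\le n}\inf_{f_m\in\mathcal P_m}\Big(\|f_m-f_0^*\|_2^2+\frac mn\log\frac{en}m\Big)\Big\}.
\]
\end{theorem}

The hypotheses are weaker than those of Theorems 3 and 4 of \cite{HW18}. For convex regression, the two bounds have the same order as those proved for Gaussian errors and a fixed design in \cite{Chatterjee,Bellec}. The convex example of \cite{KP} reaches the rate $n^{-4/5}$ up to logarithms from a third moment. For univariate isotonic regression with a fixed design, bounds under weak moment conditions are already known \cite{Zhang,Baraud}.

\subsection{Proof strategy of Theorem \ref{thm:shape}}
We first bound $\hat f_n$ in sup norm, following the boundary argument of \cite{HW18}. We then use the envelope on each block of a partition adapted to $f_0^*$. Geometric partitions near endpoints were used for entropy bounds in \cite{GS15}. On a block, the shape constraint turns the envelope bound into a total variation bound. Only partial sums of the errors then remain, and these need two moments.

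\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}
We use the following standard facts. For (P1)--(P4), see \cite{LT,vdVW}.

\smallskip\noindent(P1) \emph{Dudley's bound.} Let $0\in\G\subset L_2(\nu)$, with all norms at most $\rho$. The isonormal process on $L_2(\nu)$ satisfies $\E\sup_\G|W|\lesssim\int_0^\rho\sqrt{\log\mathcal N(u,\G,L_2(\nu))}\,du$. If the entropy is at most $A(\kappa/u)^\alpha$ with $\alpha<2$, this is at most $C_{A,\alpha}\kappa^{\alpha/2}\rho^{1-\alpha/2}$.

\smallskip\noindent(P2) \emph{Gaussian processes.} Let $U,V$ be centered Gaussian processes that vanish at a common index, with $\E(U_s-U_t)^2\le\E(V_s-V_t)^2$. Then $\E\sup|U|\le2\E\sup|V|$ (Sudakov--Fernique). Also $\Prob(\sup|U|\ge\frac12\E\sup|U|)\ge c$ for an absolute $c>0$, by the Paley--Zygmund inequality and the equivalence of Gaussian moments.

\smallskip\noindent(P3) \emph{Symmetrization and contraction.} For $s\ge1$,
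\[
\big\|\sup_\G|(\Prob_n-P)f|\big\|_s\le2\big\|\sup_\G|\Prob_n\eps f|\big\|_s\le\sqrt{2\pi}\,\big\|\sup_\G|\Prob_ngf|\big\|_s .
\]
If $\G\subset L_\infty(B)$, then $\|\sup_\G|(\Prob_n-P)f^2|\|_s\le8B\|\sup_\G|\Prob_n\eps f|\|_s$.

\smallskip\noindent(P4) \emph{Inequalities of Hoffmann-J{\o}rgensen and L\'evy.} Let $U_i$ be independent centered processes, $S=\sup|\sum_iU_i|$ and $S^*=\max_i\sup|U_i|$. Then $\|S\|_s\le C_s(\E S+\|S^*\|_s)$ for $s\geq 1$. If the $U_i$ are symmetric, then $\Prob(S^*>x)\le2\Prob(S>x)$.

\smallskip\noindent(P5) \emph{Theorem 2.14.1 of \cite{vdVW}.} If $\G$ has envelope $G$ and uniform entropy integral $J$, then $\|\sup_\G|(\Prob_n-P)f|\|_2\lesssim Jn^{-1/2}\|G\|_2$.

\smallskip\noindent(P6) \emph{Shape envelope.} Let $kI$ be the open interval concentric with $I$ and $k$ times as long. If $f$ is monotone or convex on $2I$, then $\sup_I|f|\lesssim|I|^{-1/2}\|f\|_{L_2(2I)}$. The monotone case is immediate, and the convex case follows by rescaling Lemma 7.3 of \cite{GS15}.

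\smallskip
The next two propositions are proved in Section \ref{sec:tech}. In both, $\G$ has type $(A,\alpha)$ with envelope $G$, and
\[
1<p<q:=1+2/\alpha .
\]
The constants depend only on $A,\alpha,p$, and on $s$ where it occurs.

\begin{proposition}\label{prop:gauss}
Suppose that $G\le M$ and $nP(G>t)\le(M/t)^p$ for all $t>0$. Let $R=\E_g\sup_\G|\sum_ig_if(X_i)|$, where $\E_g$ integrates over the $g_i$ only. Then:
\begin{enumerate}
\item $\E R\le C\sqrt n\,w(\G)+CM$;
\item $R\ge c\sqrt n\,w(\G)-CM$ with probability at least $1/2$;
\item if $G\le1\le M$, then $\E\sup_\G\sum_if^2(X_i)\le Cn\sup_\G Pf^2+CM^{p/q}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:mult}
Let $S=\sup_\G|\sum_i\xi_if(X_i)|$ and
\[
\Psi=n^{1/p}\|G\|_*+\one_{\{p\ge2\}}\sqrt n\,w(\G).
\]
\begin{enumerate}
\item For every law in $\Xi$ and every $s\in[1,p)$, $\|S\|_s\le C\Psi$.
\item There are $c_0,C_0>0$ such that, if $G=\sup_\G|f|\le1$ and $\Psi\ge C_0$, then some symmetric law in $\Xi$ satisfies $\Prob(S>c_0\Psi)\ge c_0$.
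\end{enumerate}
\end{proposition}

Finally, we record the usual peeling argument.

\begin{lemma}\label{lem:peel}
Let $s\ge1$ and $b\in(0,2)$. Suppose that for both $\zeta=\xi$ and $\zeta=\eps$,
\[
\Big\|\sup_{\F_0(t\delta_n)}|\Prob_n\zeta f|\Big\|_s\le Lt^b\delta_n^2\qquad\text{for all }t\ge1.
\]
Then \eqref{eq:tail} holds with $C=C(L,b,s,B)$.
\end{lemma}

\begin{proof}
Put $\Delta=\hat f_n-f_0$. Comparing $\hat f_n$ with $f_0$ gives $P\Delta^2\le2\Prob_n\xi\Delta-(\Prob_n-P)\Delta^2$. If $\|\Delta\|_\infty\le B$ and $2^jt\delta_n<\|\Delta\|_2\le2^{j+1}t\delta_n$, then
\[
4^jt^2\delta_n^2\le\sup_{\F_0(2^{j+1}t\delta_n)\cap L_\infty(B)}\big(2|\Prob_n\xi f|+|(\Prob_n-P)f^2|\big).
\]
By (P3), the right side has $L_s$ norm at most $(2+8B)L(2^{j+1}t)^b\delta_n^2$. By Markov's inequality this event has probability at most $C(2^jt)^{-s(2-b)}$. Now sum over $j\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
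The Rademacher law belongs to $\Xi$. So Proposition \ref{prop:mult}(1), applied to $\F_0(t\delta_n)$, together with \eqref{eq:U} verifies the hypothesis of Lemma \ref{lem:peel}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We prove a statement that is stable under the addition of noise.

\smallskip\noindent\emph{Claim.} There is $\mathfrak p>0$ with the following property. For each $\lambda\in(0,1]$ there are $v_\lambda>0$ and $n_\lambda$, and for each $n\ge n_\lambda$ a symmetric error $\xi^{\lambda,n}$ with law in $\Xi$. Whenever $\xi=\lambda\xi^{\lambda,n}+\xi'$ has its law in $\Xi$, where $\xi'$ is symmetric and independent of $\xi^{\lambda,n}$ given $X$, every LSE has loss greater than $v_\lambda\delta_n$ with probability at least $\mathfrak p$.

\smallskip
To prove the claim, note that $\hat f_n-f_0$ maximizes $Q_n(f)=2\Prob_n\xi f-\Prob_nf^2$ over $\F_0$. We compare the suprema of $Q_n$ at two radii, as in \cite{HW19}.

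Fix $u\in(0,1]$, and put $\G=\F_0(u\delta_n)$ and $\phi=\Phi_n(u\delta_n)$. By \eqref{eq:L}, $\phi\ge L^{-1}u^b\delta_n^2$, so $n\phi\to\infty$. For large $n$, let $\xi^{\lambda,n}$ be the error given by Proposition \ref{prop:mult}(2) for $\G$. By symmetry, with probability at least $c_0/2$ some $f\in\G$ has $\Prob_n\xi^{\lambda,n}f>c_0\phi$. Take the first such $f$ in a countable dense subclass. Given the variables $(X_i,\xi_i^{\lambda,n})$, we have $\Prob_n\xi'f\ge0$ with probability at least $1/2$. Hence
\begin{equation}\label{eq:low1}
\Prob\big(\sup_\G\Prob_n\xi f>c_0\lambda\phi\big)\ge c_0/4=:3\mathfrak p .
\end{equation}

Proposition \ref{prop:gauss}(3) with $M=n\phi$ gives
\[
\E\sup_\G\Prob_nf^2\le Cu^2\delta_n^2+C(n\phi)^{p/q}/n\le C\big(Lu^{2-b}+(n\phi)^{p/q-1}\big)\phi .
\]
Choose $u$ small and then $n_\lambda$ large, so that the right side is at most $\mathfrak pc_0\lambda\phi$. By \eqref{eq:low1} and Markov's inequality, with probability at least $2\mathfrak p$,
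\begin{equation}\label{eq:low2}
\sup_{\F_0}Q_n>c_0\lambda\phi\ge c_0\lambda L^{-1}u^b\delta_n^2 .
\end{equation}

On the other hand, for $v\le1$, Proposition \ref{prop:mult}(1) and \eqref{eq:L} give
\[
\E\sup_{\F_0(v\delta_n)}Q_n\le2\E\sup_{\F_0(v\delta_n)}|\Prob_n\xi f|\le CLv^a\delta_n^2 .
\]
This supremum of $Q_n$ is nonnegative. For a small enough $v=v_\lambda$, it therefore exceeds the last quantity in \eqref{eq:low2} with probability at most $\mathfrak p$. So with probability at least $\mathfrak p$, no maximizer of $Q_n$ lies in $\F_0(v_\lambda\delta_n)$. This proves the claim.

Part (1) is the case $\lambda=1$, $\xi'=0$. For part (2), put $\lambda_k=2^{-k}$ for $k\ge1$. Choose an increasing sequence $n(k)\ge n_{\lambda_k}$ with $v_{\lambda_k}\delta_{n(k)}\ge k\delta'_{n(k)}$. Let $\xi=\sum_k\lambda_k\xi^{\lambda_k,n(k)}$, with summands independent given $X$. Its law is in $\Xi$ by Minkowski's inequality. By the claim, at each sample size $n(k)$ the loss exceeds $k\delta'_{n(k)}$ with probability at least $\mathfrak p$. \qed

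\subsection{Proof of Corollary \ref{cor}}
The covering numbers of a VC-subgraph class are polynomial, so (P1) gives
\begin{equation}\label{eq:wVC}
w(\F_0(\delta))\lesssim\delta\sqrt{\log(e+\|F_\delta\|_2/\delta)} .
\end{equation}
In part (1) we have $\|F_\delta\|_p\le\|F_\delta\|_2^{2/p}\lesssim\delta^\beta$ with $\beta=2\gamma/p$.

Suppose, in either part, that $\beta p<2$, and put $\delta_n=n^{-(p-1)/(p(2-\beta))}$. The envelope term of $\Phi_n(t\delta_n)$ is $\lesssim t^\beta\delta_n^2$, with a matching lower bound for $t\le1$ in part (2). Since $\sqrt n\delta_n$ is a positive power of $n$, the width term is $\lesssim(t\vee\sqrt t)\delta_n^2$. So \eqref{eq:U} holds with $b=1$. In part (2), \eqref{eq:L} holds with $a=\beta\wedge\frac12$ and $b=1$.

If $\gamma=1$ in part (1), then \eqref{eq:wVC} gives \eqref{eq:U} with $b=1$ and $\delta_n=n^{-1/2}$. If $\beta p\ge2$ in part (2), it does so with $\delta_n=\sqrt{\log n/n}$.

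The upper bounds follow by integrating \eqref{eq:tail} with $s\in(1,p)$. The lower bound follows from Theorem \ref{thm:lower}(1). \qed

\subsection{Proof of Theorem \ref{thm:convex}}
Put $\kappa=1/(2(1-\gamma))$, so that $\kappa>1$. Define subspaces of $L_2(P)$ as follows. Let $V_0=\{0\}$ and $d_j=\sup_{f\in K}\operatorname{dist}(f,V_j)$. Choose $f_j\in K$ with $\operatorname{dist}(f_j,V_{j-1})\ge d_{j-1}/2$, and let $V_j=\operatorname{span}(f_1,\dots,f_j)$. We first show that
\begin{equation}\label{eq:width}
d_N\le CN^{1/2-\kappa}.
\end{equation}

Assume $d_N>0$. The map $Ta=N^{-1/2}\sum_{j\le N}a_jf_j$ sends the Euclidean unit ball of $\R^N$ into $K$. Choose an orthonormal basis $(v_j)$ of $\R^N$ such that the functions $\varphi_j=Tv_j$ are orthogonal, with norms $1\ge s_1\ge\dots\ge s_N>0$. If $\sum a_j^2\le1$, then $\sum_{j\ge k}a_j\varphi_j$ lies in $K$ and has norm at most $s_k$. The pointwise supremum of these functions is $(\sum_{j\ge k}\varphi_j^2)^{1/2}$. So the envelope condition gives
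\[
ks_{2k}^2\le\sum_{j\ge k}s_j^2\le L^2s_k^{2\gamma}\qquad(2k\le N).
\]
Since $\kappa(1-\gamma)=1/2$, the numbers $y_l=2^{l\kappa}s_{2^l}$ satisfy $y_0\le1$ and $y_{l+1}\le2^\kappa Ly_l^\gamma$. They are therefore bounded, and $s_k\le Ck^{-\kappa}$ for all $k\le N$. Computing the Gram determinant of $f_1,\dots,f_N$ in two ways,
\[
(d_N/2)^N\le\prod_{j\le N}\operatorname{dist}(f_j,V_{j-1})=N^{N/2}\prod_{k\le N}s_k\le N^{N/2}C^N(N!)^{-\kappa}.
\]
This proves \eqref{eq:width}.

Now let $\zeta$ have its law in $\Xi_2^{\rm dep}$. If a subspace $V$ has orthonormal basis $e_1,\dots,e_k$, then
\[
\E\sup_{f\in V,\ \|f\|_2\le\rho}|\Prob_n\zeta f|^2=\rho^2\sum_{j\le k}\E(\Prob_n\zeta e_j)^2\le\rho^2k/n .
\]
Let $\Pi_j$ be the orthogonal projection onto $V_j$. By \eqref{eq:width}, each $f\in K$ satisfies
\[
f=\Pi_Nf+\sum_{l\ge0}(\Pi_{2^{l+1}N}-\Pi_{2^lN})f\qquad P\text{-a.e.}
\]
Almost surely this holds at every $X_i$, simultaneously over a countable subclass. The $l$th summand lies in a fixed space of dimension at most $2^lN$ and has norm at most $d_{2^lN}$. Hence
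\[
\sqrt n\,\Big\|\sup_{\F_0(\delta)}|\Prob_n\zeta f|\Big\|_2\le\delta\sqrt N+\sum_{l\ge0}\sqrt{2^lN}\,d_{2^lN}\le\delta\sqrt N+CN^{1-\kappa}.
\]
For $\delta\le1$, the choice $N=\lceil\delta^{-2(1-\gamma)/\gamma}\rceil$ bounds this by $C\delta^{2-1/\gamma}$. The same bound holds for $\delta>1$, because then $\F_0(\delta)=\F_0(1)$.

Lemma \ref{lem:peel} now applies with $s=2$, $b=2-1/\gamma$ and $\delta_n=n^{-\gamma/2}$. It gives the tail bound $Ct^{-2/\gamma}$. Since $2/\gamma>2$, integration finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:shape}}
For an interval $J\subset[0,1]$, let $e(J)$ be the $L_2(J)$ distance from $f_0^*$ to the polynomials of degree less than $r$. Call an interval $I$ \emph{long} if $|I|>1/n$. A finite partition $\mathcal I$ of $[0,1]$ into intervals is \emph{admissible} if the doubles $2I$ of its long intervals lie in $[0,1]$ and cover no point more than $12$ times. We ignore finite sets of points. Define
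\[
\operatorname{cost}(\mathcal I)=\frac{\#\mathcal I}{n}+\sum_{I\in\mathcal I\text{ long}}e(2I)^2 .
\]
The following two lemmas are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:bdd}
The function $f_0^*$ is bounded. There is $B'=B'(\eta,B)$ such that $\Prob(\|\hat f_n\|_\infty>B')\le\eta/2$ for $n\ge n_0(\eta)$.
\end{lemma}

\begin{lemma}\label{lem:part}
For $m\le n$ and $f_m\in\mathcal P_m$, some admissible partition has cost $\lesssim\|f_m-f_0^*\|_2^2+(m/n)\log(en/m)$. Some admissible partition has cost at most $Cn^{-2r/(2r+1)}$, where $C$ depends only on $\|f_0^*\|_\infty$.
\end{lemma}

These partitions are not random. It therefore suffices to fix an admissible $\mathcal I$ and to show that $\Delta=\hat f_n-f_0^*$ satisfies $\|\Delta\|_2^2\le C\operatorname{cost}(\mathcal I)$ with probability at least $1-\eta$. We work on the event $\|\hat f_n\|_\infty\le B'$.

Let $v_I(f)$ be the sum of $\sup_I|f|$ and the total variation of $f$ on $I$. If $f$ is monotone or convex, then $v_I(f)\le5\sup_I|f|$. In particular $v_I(\Delta)\le C$ for every $I$. If $I$ is long, let $\ell$ be the polynomial attaining $e(2I)$, and apply (P6) to $\hat f_n-\ell$ and $f_0^*-\ell$. This gives
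\[
v_I(\Delta)\le C|I|^{-1/2}\big(\|\Delta\|_{L_2(2I)}+e(2I)\big).
\]
We use this bound on the long intervals and $v_I(\Delta)\le C$ on the others, and obtain
\begin{equation}\label{eq:block}
\sum_{I\in\mathcal I}|I|\,v_I(\Delta)^2\le C\big(\|\Delta\|_2^2+\operatorname{cost}(\mathcal I)\big).
\end{equation}

Let $P$ now denote the joint law, and put $\zeta_h=Y-f_0^*(X)-h(Z)$. Comparing $(\hat f_n,\hat h_n)$ with $(f_0^*,\hat h_n)$ gives $\Prob_n\Delta^2\le2\Prob_n\zeta_{\hat h_n}\Delta$. By independence, centering and the projection property, $P\zeta_h(f-f_0^*)=P(f_0-f_0^*)(f-f_0^*)\le0$ for all $f\in\F$ and $h\in\mathcal H$. Hence
\begin{equation}\label{eq:basic}
\|\Delta\|_2^2\le2(\Prob_n-P)\zeta_{\hat h_n}\Delta-(\Prob_n-P)\Delta^2 .
\end{equation}

For a finite signed measure $\nu$, we have $|\int_If\,d\nu|\le v_I(f)\sup_{J\subset I}|\nu(J)|$, where $J$ ranges over intervals. To see this, write $f$ as a constant plus a difference of monotone functions and integrate over their level sets. Also $v_I(\Delta^2)\le2\|\Delta\|_\infty v_I(\Delta)$. So \eqref{eq:basic} gives $\|\Delta\|_2^2\le C\sum_Iv_I(\Delta)U_I$, where
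\[
U_I=\sup_{J\subset I,\ h\in\mathcal H}\big(|(\Prob_n-P)\one_J(X)|+|(\Prob_n-P)\zeta_h\one_J(X)|\big).
\]

The classes $\{\one_J\}$, $\{(Y-f_0^*)\one_J\}$ and $\{h\one_J\}$ have envelopes $\one_I$, $|Y-f_0^*|\one_I$ and $B\one_I$. Their uniform entropy integrals are bounded independently of $I$. For the third class, condition the measure on $\{X\in I\}$ and take products of covers. So (P5) gives $\E U_I^2\le C|I|/n$.

By Markov's inequality, $\sum_IU_I^2/|I|\le C\#\mathcal I/n$ with probability at least $1-\eta/2$. The Cauchy--Schwarz inequality and \eqref{eq:block} then give
\[
\|\Delta\|_2^2\le C\big(\|\Delta\|_2^2+\operatorname{cost}(\mathcal I)\big)^{1/2}\operatorname{cost}(\mathcal I)^{1/2}.
\]
It follows that $\|\Delta\|_2^2\le C\operatorname{cost}(\mathcal I)$. \qed

\section{Proofs of technical results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:gauss}}
We may assume that $\G$ is finite. For (1) and (3) this follows from monotone convergence. For (2), pass to a finite subclass with at least half the width, which is finite by (P1).

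\subsubsection{Nets on the level sets of the envelope}
For $j\ge0$ put
\[
\tau_j=2^{-j}M,\qquad S_j=\{\tau_j/2<G\le\tau_j\},\qquad m_j=2^{(j+1)p},\qquad D_j=m_j^{1/q}.
\]
Then $nP(S_j)\le m_j=D_j^{1+2/\alpha}$. Since $p<q$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\tau_jD_j\le CM .
\end{equation}

Let $\G_j=\{f\one_{S_j}:f\in\G\}$, and let $\nu$ be a finitely supported measure. If the elements of $T\subset\G_j$ have pairwise $L_2(\nu)$ distances greater than $u$, the type condition gives
\begin{equation}\label{eq:pack}
\log\#T\le A\big(2\tau_j\sqrt{\nu(S_j)}/u\big)^\alpha .
\end{equation}
By the law of large numbers, \eqref{eq:pack} also holds for $\nu=nP$.

Let $K\ge4$ be a constant, fixed below. Let $T_j$ be a maximal subset of $\G_j$ containing $0$ such that $nP(t-t')^2>K\tau_j^2D_j$ for distinct $t,t'\in T_j$. By \eqref{eq:pack}, $\log\#T_j\le AD_j$.

For $f\in\G$, choose $\pi_jf\in T_j$ so that $r_jf=f\one_{S_j}-\pi_jf$ satisfies $nP(r_jf)^2\le K\tau_j^2D_j$, with $\pi_j0=0$. Put $\pi f=\sum_j\pi_jf$. Then $|r_jf|\le2\tau_j\one_{S_j}$ and
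\[
f=\pi f+\sum_jr_jf .
\]

\subsubsection{Empirical distances on the nets}
Let $\Lambda$ be the supremum of
\[
\big|\Prob_n(t-t')^2/P(t-t')^2-1\big|
\]
over all $j$ and all distinct $t,t'\in T_j$, with $\sup\emptyset=0$. The function $(t-t')^2$ takes values in $[0,4\tau_j^2]$ and has mean at least $K\tau_j^2D_j/n$. For $x\ge1/2$, Bernstein's inequality and a union bound give
\[
\Prob(\Lambda>x)\le2\sum_j\exp(2AD_j-xKD_j/20).
\]
The numbers $D_j\geq 1$ grow geometrically. So we can fix $K=K(A,\alpha,p)$ such that the right side is at most $e^{-2x}$ for all $x\geq 1/2$. Then $\E\Lambda\le1$ and $\Prob(\Lambda\le1/2)\ge1/2$.

The sets $S_j$ are disjoint, so for all $f,f'\in\G$,
\begin{equation}\label{eq:iso}
|(\Prob_n-P)(\pi f-\pi f')^2|\le\Lambda\,P(\pi f-\pi f')^2 .
\end{equation}
Put $R'=\E_g\sup_\G|\sum_ig_i\pi f(X_i)|$. By (P2),
\begin{equation}\label{eq:SF}
\tfrac12\sqrt{n(1-\Lambda)_+}\;w(\pi\G)\le R'\le2\sqrt{n(1+\Lambda)}\;w(\pi\G).
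\end{equation}

\subsubsection{The remainders}
On each level we use the self-bounding argument of \cite{GK,vdVW11}. Define $\rho_j$ and $z_j$ by
\[
\rho_j=\E\sup_\G\Big|\sum_ig_ir_jf(X_i)\Big|,\qquad \tau_j^2D_jz_j=\E\sup_\G\sum_i(r_jf)^2(X_i).
\]
The class $r_j\G$ lies in $\G_j-\G_j$, so its entropy obeys \eqref{eq:pack} up to a constant factor. Apply (P1) with $\nu=n\Prob_n$, followed by H\"older's inequality. This gives
\[
\rho_j\le C(\tau_j\sqrt{m_j})^{\alpha/2}(\tau_j^2D_jz_j)^{1/2-\alpha/4}=C\tau_jD_jz_j^{1/2-\alpha/4}.
\]
By (P3), $\tau_j^2D_jz_j\le K\tau_j^2D_j+C\tau_j\rho_j$. Thus $z_j\le K+Cz_j^{1/2-\alpha/4}$. Since $z_j$ is finite, we conclude that
\begin{equation}\label{eq:rem}
z_j\le C,\qquad\rho_j\le C\tau_jD_j .
\end{equation}
Similarly, (P1) with $\nu=nP$ gives $\sqrt n\,w(r_j\G)\le C\tau_jD_j$.

\subsubsection{Conclusion}
Summing over $j$ and using \eqref{eq:sum},
\[
\E|R-R'|\le CM,\qquad\sqrt n\,|w(\G)-w(\pi\G)|\le CM .
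\]
Together with \eqref{eq:SF}, this proves (1). For (2), recall that $\Prob(\Lambda>1/2)\le e^{-1}$. By Markov's inequality, $|R-R'|\le10CM$ outside an event of probability $1/10$. Since $e^{-1}+1/10<1/2$, part (2) follows from \eqref{eq:SF}.

For (3), the set $S_j$ is empty unless $\tau_j<2$, and
\[
\sum_{j:\tau_j<2}\tau_j^2D_j=\sum_{j:\tau_j<2}\tau_j^2(2M/\tau_j)^{p/q}\le CM^{p/q}.
\]
Hence $nP(\pi f)^2\le2nPf^2+CM^{p/q}$. By \eqref{eq:iso} with $f'=0$,
\[
\sum_if^2(X_i)\le2(1+\Lambda)\,nP(\pi f)^2+2\sum_{j:\tau_j<2}\sum_i(r_jf)^2(X_i).
\]
Take suprema and expectations, and use \eqref{eq:rem}. \qed

\subsection{Proof of Proposition \ref{prop:mult}}
Put $M=n^{1/p}\|G\|_*$. We may assume $0<M<\infty$.

\subsubsection{Proof of claim (1)}
Let $H=|\xi|G(X)$. Then
\[
n\Prob(H>t)\le(M/t)^p\qquad\text{for all }t>0.
\]
For $\Xi_p^{\rm dep}$ this is Markov's inequality. For $\Xi_p^{\rm ind}$ it follows by conditioning on $\xi$. Integrating the tail gives $n\E H\one_{\{H>M\}}\le CM$ and $\|\max_iH_i\|_s\le CM$. By (P4), it remains to bound $\E S$.

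Consider $\G'=\{\xi f\one_{\{H\le M\}}:f\in\G\}$ as a class of functions of $(X,\xi)$. It has type $(A,\alpha)$ with envelope $H\one_{\{H\le M\}}$. Let $R$ be its conditional Gaussian average, as in Proposition \ref{prop:gauss}. By (P3), $\E S\le C\E R+CM$.

If $p<2$, then (P1) gives $\E R\le C(n\E H^2\one_{\{H\le M\}})^{1/2}\le CM$. If $p\ge2$, then $\E(\xi^2|X)\le1$, so the $L_2$ distances in $\G'$ are at most the corresponding distances in $\G$. By (P2), $w(\G')\le2w(\G)$. Proposition \ref{prop:gauss}(1) now gives $\E R\le C\Psi$. \qed

\subsubsection{Proof of claim (2)}
Let $M'=M\vee2$, and let $C_1$ be a large constant. Suppose first that $p\ge2$ and $\sqrt n\,w(\G)\ge C_1M'$. Proposition \ref{prop:gauss}(2), applied to $\G$ and $M'$, gives $R\ge c\Psi$ with probability at least $1/2$. By the second part of (P2), the Gaussian errors $\xi_i=g_i/\|g_1\|_p$ have the required property.

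Otherwise $\Psi\le(1+C_1)M'$. With $C_0>2(1+C_1)$, this forces $M>2$ and $M\ge\Psi/(1+C_1)$. We now make a single term $|\xi_i|G(X_i)$ large; the relevance of this maximum was noted in \cite{HW19,KP}. Given $X$, let $\xi=\pm\theta(X)^{-1/p}$ with probability $\theta(X)/2$ each, and $\xi=0$ otherwise. The function $\theta$ is chosen as follows.
\begin{itemize}
\item For $\Xi_p^{\rm dep}$, take $\theta=(G/M)^p\le1$. Then $P\theta=1/n$, and $|\xi|G(X)=M$ whenever $\xi\ne0$.
\item For $\Xi_p^{\rm ind}$, choose $t<1$ with $t(nP(G>t))^{1/p}\ge M/2$. Take the constant $\theta=1/(nP(G>t))$, which is at most $1$ because $M>2$.
\end{itemize}
In both cases the law is in $\Xi$, and $\Prob(|\xi|G(X)>M/2)\ge1/n$. Since $G$ is the pointwise supremum, L\'evy's inequality gives $\Prob(S>M/2)\ge(1-e^{-1})/2$. \qed

\subsection{Proof of Lemma \ref{lem:bdd}}
We have $|f_0|\le B$. For $r=1$, truncation shows that $|f_0^*|\le B$. For $r=2$, the function $f_0^*$ is bounded below by convexity. Suppose $f_0^*(0+)=\infty$. For small $a$, a supporting line at $a$ lies between $B$ and $f_0^*$ on $(0,a)$. Replacing $f_0^*$ by this line on $(0,a)$ gives a convex function strictly closer to $f_0$, which is impossible. The endpoint $1$ is treated in the same way.

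Next, relabel the observations so that $X_1<\dots<X_n$. The function $\hat f_n$ is the univariate LSE for the responses $y_i=Y_i-\hat h_n(Z_i)$, and $|y_i|\le T_i:=|Y_i|+B$. Given $X_1,\dots,X_n$, the $T_i$ are independent with second moments at most $4B^2$. By the H\'ajek--R\'enyi inequality,
\[
\bar T:=\max_k\frac1k\sum_{i\le k}T_i\quad\text{satisfies}\quad\Prob(\bar T>2B+x)\le4B^2x^{-2}\sum_kk^{-2}.
\]
For $r=1$, we have $\hat f_n(X_1)=\min_kk^{-1}\sum_{i\le k}y_i\in[-\bar T,\bar T]$. The right endpoint is symmetric, which settles this case.

Let $r=2$. The fitted vector is a projection on a cone, so $\Prob_n\hat f_n^2\le\Prob_nT^2$. With probability tending to one, each of $[0,\frac15]$, $[\frac25,\frac35]$ and $[\frac45,1]$ contains at least $n/10$ design points. Each then contains a point where $|\hat f_n|\le\kappa:=(10\Prob_nT^2)^{1/2}$. Extending the two chords through the middle point shows that $\hat f_n\ge-11\kappa$ on $[0,1]$.

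It remains to bound $\hat f_n(0)$ from above, as $\hat f_n(1)$ is symmetric. Let $X_k$ be the first kink of $\hat f_n$, with $k=n$ if there is none; thus $k\ge2$. Put $u_i=(1-X_i/X_k)_+$. The fitted vector can be perturbed in both directions $\pm(u_i)$, so $\sum_iu_i\hat f_n(X_i)=\sum_iu_iy_i$. For $i<k$ we have $\hat f_n(X_i)=u_i\hat f_n(0)+(1-u_i)\hat f_n(X_k)$. Therefore
\[
\hat f_n(0)\cdot\frac1{k-1}\sum_{i<k}(1-X_i/X_k)^2\le\bar T+11\kappa .
\]
The ratios $X_i/X_k$ have the same joint law as $\Gamma_i/\Gamma_k$, where the $\Gamma_i$ are partial sums of standard exponential variables. The averages $(k-1)^{-1}\sum_{i<k}(1-\Gamma_i/\Gamma_k)^2$ are positive and tend to $1/3$ almost surely. Their infimum over all $k\ge2$ is thus a positive random variable whose law does not depend on $n$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:part}}
\subsubsection{The adaptive bound}
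Let $J$ be a piece of $f_m$. If $J$ is not long, keep it. Otherwise, cut it at the points at distance $2^{-k}|J|$ from either endpoint, for $k=1,2,\dots$, stopping at the first $k$ with $2^{-k}|J|\le1/n$. The doubles of the resulting long intervals lie in $J$ and cover no point more than six times. Hence $\sum_{I\text{ long}}e(2I)^2\le6\|f_m-f_0^*\|_2^2$. By concavity, the number of intervals is
\[
\lesssim\sum_J\log(e+n|J|)\lesssim m\log(en/m).
\]

\subsubsection{The worst-case bound}
Let $\mu$ be the Stieltjes measure on $(0,1)$ of $f_0^*$ ($r=1$) or of its right derivative ($r=2$). For open intervals $J$ and for $0<t<1/2$,
\[
e(J)\le|J|^{r-1/2}\mu(J),\qquad\mu([t,1-t])\le4\|f_0^*\|_\infty t^{1-r}.
\]
Call a dyadic interval $I$ \emph{good} if it is not long, or if $3I\subset(0,1)$ and $|I|^{2r-1}\mu(3I)^2\le1/n$. Call it \emph{bad} otherwise. Let $\mathcal I$ be the partition into maximal good intervals. Its long members satisfy $e(2I)^2\le8/n$, so $\operatorname{cost}(\mathcal I)\le9\#\mathcal I/n$.

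To check admissibility, let $I,I'\in\mathcal I$ be long with $2I\cap2I'\ne\emptyset$. If $|I'|\le|I|/16$, then the parent $I''$ of $I'$ satisfies $3I''\subset3I$. It is therefore good, contradicting the maximality of $I'$. So the doubles containing a given point come from at most four scales, with at most three from each.

Finally, $\#\mathcal I$ is at most one plus the number of bad intervals. At each length $h>1/n$, at most four dyadic intervals are at distance less than $2h$ from $\{0,1\}$. These contribute $O(\log n)$ in total.

Group the other bad intervals by their length $h$ and by the dyadic $t\le1/2$ for which their distance to $\{0,1\}$ lies in $[t,2t)$. A group has at most $2t/h$ members. Their triples lie in $[t/2,1-t/2]$, overlap at most three times, and each has $\mu$-measure greater than $n^{-1/2}h^{1/2-r}$. The size of a group is therefore at most
\[
C\min\big(t/h,\ t^{1-r}n^{1/2}h^{r-1/2}\big).
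\]
Summing over dyadic $h$ gives $C(nt)^{1/(2r+1)}$. Summing over dyadic $t$ then gives $\#\mathcal I\le Cn^{1/(2r+1)}$. \qed

\end{document}
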